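# The x–y formula of topological recursion for arbitrary canonical transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hock's formula expresses the correlators of a spectral curve $(y,x)$ through those of $(x,y)$. We extend it from the swap to any quantized canonical transformation defined along the curve, and give a necessary and sufficient condition for the extended formula to hold. The graphs and weights stay the same. Only the vertex operator changes, and one explicit 1-form is added for $n=1$. For immersed curves of any genus, the formula holds for every polynomial symplectomorphism of $\mathbb C^2$. Any two spectral curves of genus zero are related by such a formula. We also compute the change of $F_g$ under the swap in closed form, and obtain a corrected free energy that is invariant under all polynomial symplectomorphisms.

## 1. Setting and known results

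Let $\Sigma$ be a compact connected Riemann surface and $B$ its Bergman kernel, normalized on fixed $A$-cycles. Put $S(u)=(e^{u/2}-e^{-u/2})/u$.

Let $dx\ne0$ and $dy$ be meromorphic differentials with local primitives $x,y$. A point has *type* $(r,s)$ if $dx$ and $dy$ have orders $r-1$ and $s-1$ there. It is *special* if $r+s>0$ and $(r,s)\neq(1,1)$. A *spectral curve* is a triple $(dx,dy,\mathcal P)$, where $\mathcal P$ is a set of special points. We allow $dy=0$, with $\mathcal P=\emptyset$.

Generalized topological recursion [4] assigns to a spectral curve symmetric differentials $\omega_{g,n}$, with $\omega_{0,2}=B$. The stable ones ($2g-2+n>0$) have poles only at $z_i\in\mathcal P$, have zero $A$-periods, and are multiplied by $(-1)^n$ under $y\mapsto-y$. They are the Eynard–Orantin correlators [12] when $\mathcal P$ is the set of zeros of $dx$ and all these have type $(2,1)$. Put $\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$, omitting $(g,n)=(0,1)$.

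Let $\gamma_i$ be the formal segment from $x_i-\hbar u_i/2$ to $x_i+\hbar u_i/2$. For a multiset $I=\{i_1,\dots,i_m\}$ put $\hat c_I=\int_{\gamma_{i_1}}\!\cdots\int_{\gamma_{i_m}}\omega_m$. If $I=\{j,j\}$, first subtract $dx\,d\tilde x/(x-\tilde x)^2$ from $\omega_2$. Define

$$\mathbb W_n=\prod_{i=1}^n\frac{dx_i}{\hbar u_i}\,e^{u_i(S(\hbar u_i\partial_{x_i})-1)y_i+\hat c_{\{i\}}}\sum_{\Gamma}\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{I}\hat c_I. \tag{1}$$

Here $\Gamma$ runs over connected bipartite multigraphs with $n$ labelled white vertices and with black vertices of valence at least 2. There is one factor $\hat c_I$ for each black vertex, $I$ being its multiset of neighbours.

**Swap theorem** ([4, §3]). *Let $dy\ne0$, let $\mathcal P^\vee$ be the set of special points outside $\mathcal P$, and let $\omega^\vee_n$ belong to $(dy,dx,\mathcal P^\vee)$. Then*

$$(-1)^n\omega_n^\vee=\prod_{i=1}^n\sum_{k\ge0}\Big(-d_i\frac1{dy_i}\Big)^k[u_i^k]\;\mathbb W_n. \tag{2}$$

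This form of the relation is the main theorem of Hock [1]. The relation was conjectured in [14]. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved it for simple ramification [2], for logarithmic singularities [3], and in the generality above [4].

The best further results that I know are the following.

* A closed formula is known for the shears $x\mapsto x+\psi(y)$, called symplectic duality [5]. Longer compositions are treated step by step through the intermediate curves, as in [10]. There are also $\mathbb Z_2$-equivariant versions of these dualities [8, 9], which we do not consider.
* In genus zero the correlators are always KP integrable [7]. Closed formulas are known when a chain of dualities leads to an explicitly solved recursion [4, 5, 6].
* The free energies $F_g$ are not invariant under the swap [13]. The difference has been expressed through integrals of $\omega_{g,1}$ [12], and by Hock [11] through residues of an expression containing the lower correlators.

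Our proofs use (2) and the properties of $\omega_{g,n}$ listed above, and nothing else about the recursion.

## 2. New results

### Canonical transformations

Let $\mathcal A=\mathcal M[[p,\hbar]]$, where $\mathcal M$ is the field of meromorphic functions on $\Sigma$ or on a disc in $\Sigma$. We regard $\mathsf x=x(z)$ and $\mathsf y=y(z)+p$ as coordinates on the plane near the curve. Thus $\partial_{\mathsf y}=\partial_p$ and $\partial_{\mathsf x}=\partial_x-\frac{dy}{dx}\partial_p$, and $|_\Sigma$ means $p=0$. Write $\mu$ for multiplication, and put

$$\Lambda=\partial_{\mathsf y}\otimes\partial_{\mathsf x}-\partial_{\mathsf x}\otimes\partial_{\mathsf y},\qquad f_1\star f_2=\mu\,e^{\hbar\Lambda/2}(f_1\otimes f_2),$$

$$\beta(f_1,f_2)=\mu S(\hbar\Lambda)(f_1\otimes\partial_{\mathsf x}f_2)\big|_\Sigma\,dx+\mu S(\hbar\Lambda)(f_1\otimes\partial_{\mathsf y}f_2)\big|_\Sigma\,dy .$$

A *canonical transformation* is a pair $\hat X,\hat Y$ of power series in $p$ and $\hbar^2$ with $[\hat Y,\hat X]_\star=\hbar$. We require that the constant terms $X,Y$ have meromorphic differentials, with $dX\ne0$. All other coefficients must be meromorphic on $\Sigma$, with poles in one finite set.

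Write $\exp_\star(v\hat X)=e^{vX}\sum_m v^mP_m$, so that $P_0=1$. Solving $\partial_vE=\hat X\star E$ order by order shows that each coefficient of $p^k\hbar^l$ in the sum is a polynomial in $v$. For a form $\mathsf w$ depending on $u$, put $\langle f,\mathsf w\rangle=\sum_{k\ge0}\partial_{\mathsf y}^kf|_\Sigma\,[u^k]\mathsf w$. Define an operator $\hat O$ and a 1-form $\Delta=O(\hbar)$ by

$$\hat O\,\mathsf w=\sum_{m\ge0}\Big(-d\frac1{dX}\Big)^m\langle P_m,\mathsf w\rangle, \tag{3}$$

$$Y\,dX+\hbar\Delta=\sum_{m\ge0}\Big(-d\frac1{dX}\Big)^m[v^{m+1}]\;e^{-vX}\beta\big(\hat Y,\exp_\star (v\hat X)\big). \tag{4}$$

Adding a constant $c$ to $\hat Y$ adds $c\,dX$ to both sides of (4), because the extra sum telescopes. So $\Delta$ is single-valued.

The proposed formula for the correlators $\omega'_n$ of a spectral curve $(dX,dY,\mathcal P')$ is

$$\boxed{\ \omega'_n=\hat O_1\cdots\hat O_n\,\mathbb W_n+\delta_{n,1}\,\Delta\ }\qquad(n\ge1). \tag{5}$$

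For the swap $(\hat X,\hat Y)=(\mathsf y,-\mathsf x)$ we have $P_m=p^m/m!$ and $\Delta=0$, so (5) becomes (2).

### The criterion

Weyl quantization $\mathrm{Op}$ turns elements of $\mathcal A$ into series of differential operators on half-densities, with $\mathrm{Op}\,\mathsf x=x$ and $\mathrm{Op}\,\mathsf y=y+\hbar\partial_x$. By Lemma 1 below, outside a finite set there is locally a *dressing operator* $\mathsf U=1+O(\hbar)$, unique up to a constant factor, such that

$$\mathrm{Op}\,\hat X=\mathsf UX\mathsf U^{-1},\qquad \mathrm{Op}\,\hat Y=\mathsf U(Y+\hbar\partial_X)\mathsf U^{-1}. \tag{6}$$

Let $\mathsf F$ be the dressing operator of the swap. Put $\mathsf V_q=\mathsf F$ for $q\in\mathcal P$, and $\mathsf V_q=1$ otherwise. Define $\mathsf F'$ and $\mathsf V'_q$ in the same way for $(dX,dY,\mathcal P')$.

**Theorem A.** *(1) Formula (5) holds for all $n$ if and only if*

* *(a) $\Delta$ has zero $A$-periods, and*
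* *(b) for every $q\in\Sigma$, the operator $\mathsf N_q=\mathsf V_q^{-1}\mathsf U\mathsf V'_q$ extends holomorphically to $q$.*

*(2) Condition (b) holds at $q$ whenever all of the following are true:*

* *$(x,y)$ is a holomorphic immersion at $q$;*
* *all $\partial_{\mathsf x}^i\partial_{\mathsf y}^j\hat X|_\Sigma$ and $\partial_{\mathsf x}^i\partial_{\mathsf y}^j\hat Y|_\Sigma$ are holomorphic at $q$;*
* *$q\in\mathcal P\Leftrightarrow dx(q)=0$, and $q\in\mathcal P'\Leftrightarrow dX(q)=0$.*

Neither (a) nor (b) involves the correlators. For a transformation that is regular along an immersed affine curve, (b) needs checking only at infinity.

### Two cases where the criterion is always met

Call $(x,y)$ *immersed* if $x,y$ are meromorphic and $dx,dy$ have no common zero. For such a curve take $\mathcal P$ to be the set of special zeros of $dx$.

By the Jung–van der Kulk theorem [16], every polynomial automorphism of $\mathbb C^2$ with Jacobian 1 is a word in the swap $(x,y)\mapsto(y,-x)$ and the polynomial shears $(x,y)\mapsto(x,y+Q(x))$. Evaluating such a word with $\star$ gives $\hat X,\hat Y\in\mathbb C[\mathsf x,\mathsf y,\hbar^2]$.

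**Theorem B.** *Formula (5) holds for every immersed curve and every polynomial automorphism with Jacobian 1 such that $dX\neq0$. There is no further condition on the genus, the ramification or the poles.*

**Theorem C.** *Any two spectral curves on $\mathbb P^1$ are related by a canonical transformation for which (5) holds. It can be constructed order by order by partial fractions. In particular, starting from $(x,y)=(z,0)$, every spectral curve on $\mathbb P^1$ satisfies*

$$\omega'_n=(-1)^{n-1}\hat O_1\cdots\hat O_n\sum_{n\text{-cycles }\tau}\ \prod_{i=1}^n\frac{dz_i}{z_i-z_{\tau(i)}+\hbar(u_i+u_{\tau(i)})/2}+\delta_{n,1}\Delta .$$

### The case $n=0$

Let $g\ge2$, and assume that $dx,dy$ have no residues at special points. They may have residues elsewhere, and arbitrary periods. At a special point $q$ choose primitives $x,y$ of orders $r,s$, and put $\Phi=\int_qy\,dx$. Define

$$F_g=\frac1{2-2g}\sum_{q\in\mathcal P}\operatorname*{Res}_q\Phi\,\omega_{g,1},$$

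and define $F_g^\vee$ likewise for $(dy,dx,\mathcal P^\vee)$.

Call a point $b$ *hyperbolic* if $r=-s\ne0$. There write $dx\,dy=-r^2t\,(1+O(z))\,dz^2/z^2$, and put

$$\alpha_g(b)=r\,(2g-3)!\;t^{2-2g}\,[\lambda^{2g}]\frac1{S(\lambda)S(\lambda/r)}.$$

**Theorem D.** *(1) If $dy\neq 0$, then $F_g-F_g^\vee=\sum_{b\text{ hyperbolic}}\alpha_g(b)$.*

*(2) In the situation of Theorem B, the quantity*

$$\widehat F_g=F_g-\sum_{b\text{ hyperbolic},\ r>0}\alpha_g(b)$$

*is the same for $(x,y)$ and $(X,Y)$.*

Thus the failure of swap invariance depends only on leading coefficients of $dx$ and $dy$, and it vanishes when there are no hyperbolic points. Unlike the residue formula of [11], Theorem D does not cover logarithmic singularities at special points.

**Origin of the ideas.** The principle that fermions on the curve transform as wave functions is from [15]. The kernels of §4, and their Gaussian transform under the swap, are from [6]. Lemma 1 is a version of Sato dressing (compare [17]). Lemma 2 is a local boson–fermion correspondence. Lemma 3(ii) expresses the Kac–Peterson cocycle in Weyl symbols.

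## 3. Dressing operators

Operators act on half-densities, and $\partial_x$ is differentiation in the trivialization $\sqrt{dx}$. Transposition $\dagger$ fixes functions and sends $\partial_x$ to $-\partial_x$. Put $\sigma(A)=A^\dagger|_{\hbar\to-\hbar}$, and define

$$\mathcal R=\Big\{\sum_{m\ge0}\hbar^mA_m:\operatorname{ord}A_m\le m\Big\},\qquad \mathfrak g=\Big\{G=\sum_{m\ge1}\hbar^mG_m:\operatorname{ord}G_m\le m+1,\ \sigma G=-G\Big\}.$$

Then $\mathfrak g$ is a Lie algebra and $\exp\mathfrak g$ is a group. Conjugation by this group preserves $\mathcal R$ and commutes with $\sigma$.

Let $d\Phi=y\,dx$ and $\varphi\in\mathcal M$. Weyl quantization is given by

$$\mathrm{Op}(\varphi\,e^{u\mathsf y})=e^{-\Phi/\hbar}\,\varphi(x+\tfrac{\hbar u}2)\,e^{\hbar u\partial_x}\,e^{\Phi/\hbar}, \tag{7}$$

where shifts mean Taylor series. It takes $\star$ to composition. It sends $\varphi e^{up}$ to

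$$\big(\varphi\, e^{u(S(\hbar u\partial_x)-1)y}\big)(x+\tfrac{\hbar u}2)\,e^{\hbar u\partial_x}.$$

Hence $\mathrm{Op}(\varphi p^k)$ is $O(\hbar^{2k/3})$ and equals $\varphi(\hbar\partial_x)^k$ modulo $\hbar\mathcal R$. So $\mathrm{Op}$ extends to an isomorphism $\mathcal A\to\mathcal R$. Under it, $\hbar\mapsto-\hbar$ corresponds to $\sigma$, as one checks on functions and on $p$.

**Lemma 1.** *Let $A=X+O(\hbar)$ and $A'=Y+O(\hbar)$ be $\sigma$-invariant elements of $\mathcal R$ with $[A',A]=\hbar$. Suppose they are holomorphic on a disc where $X$ is a coordinate. Then there is a holomorphic $\mathsf U\in\exp\mathfrak g$ with*

$$A=\mathsf UX\mathsf U^{-1},\qquad A'=\mathsf U(Y+\hbar\partial_X)\mathsf U^{-1}.$$

*Up to a constant factor, it is the only series $1+O(\hbar)$ of differential operators with this property.*

*Proof.* Suppose $A=X+\hbar^mA_m+\cdots$. Choose $G_m$ of order at most $m+1$ with $[G_m,X]=A_m$. The operator $(-1)^{m+1}G_m^\dagger$ solves the same equation, so after averaging we have $\hbar^mG_m\in\mathfrak g$. Conjugation by $e^{-\hbar^mG_m}$ removes $A_m$. Iterating, we reach $A=X$.

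Now $A'-\hbar\partial_X$ commutes with $X$, so it is a function. This function is even in $\hbar$. It can therefore be written $Y-\hbar\,dh/dX$ with $h$ odd in $\hbar$, and then $A'=e^h(Y+\hbar\partial_X)e^{-h}$.

For uniqueness, an operator commuting with $X$ and $\partial_X$ is a constant. ∎

For a locally meromorphic function $\phi$ of one variable, put $\phi_\star(\hat X)=\sum_m\phi^{(m)}(X)P_m$. Then

$$\mathrm{Op}\,\phi_\star(\hat X)=\mathsf U\phi(X)\mathsf U^{-1},\qquad[\hat Y,\phi_\star(\hat X)]_\star=\hbar\,\phi'_\star(\hat X). \tag{8}$$

Indeed, these identities hold for polynomial $\phi$, and each of their coefficients depends only on a finite jet of $\phi$.

## 4. States

A *kernel* $R(a,b)$ is a half-density in each of two variables. We write $AR=A_aR$ and $RA=A^\dagger_bR$. On a disc $D$ with coordinate $z$, put

$$C(a,b)=\frac{\sqrt{dz(a)\,dz(b)}}{z(a)-z(b)}.$$

A change of coordinate changes $C$ by a holomorphic antisymmetric kernel, which therefore vanishes on the diagonal.

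A *state* on $D$ is a sequence $K_n(a_1,b_1;\dots;a_n,b_n)$ of power series in $\hbar$, half-densities in each variable, with $K_0=1$ and the following properties:

* $K_n$ is antisymmetric in the $a_i$ and in the $b_i$;
* $K_n$ is holomorphic apart from simple poles on $a_i=b_j$;
* $K_n-C(a_n,b_n)K_{n-1}$ has no pole on $a_n=b_n$.

Its connected parts are defined by $K_n=\sum\prod_JK^c_{|J|}(a_J,b_J)$, summed over partitions of $\{1,\dots,n\}$ into blocks $J$.

**Lemma 2.** *(i) For every state there are unique symmetric holomorphic $m$-differentials $\eta_m$ such that*

$$\frac{K_n}{\det C(a_i,b_j)}=\exp\sum_{m\ge1}\frac1{m!}\int_{\mathsf D}\!\cdots\!\int_{\mathsf D}\eta_m,\qquad\int_{\mathsf D}=\sum_i\int_{b_i}^{a_i}, \tag{9}$$

*as Taylor series in the $a_i-b_i$. Conversely, (9) defines a state if $\eta_m=O(\hbar^{m-2})$. We call $\omega_m=\eta_m+\delta_{m,2}\,dz_1dz_2/(z_1-z_2)^2$ the correlators of the state.*

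*(ii) We have $\omega_1=(K_1-C)|_{a=b}$. For $n\ge2$, $K_n^c$ has no pole on $a_i=b_i$, and $\omega_n=K^c_n|_{a=b}$. In particular, the correlators do not depend on the coordinate.*

*(iii) If $\mathsf U=1+O(\hbar)$ is a series of holomorphic differential operators on $D$, then $K^{\mathsf U}_n=\prod_i\mathsf U^{-1}_{a_i}\mathsf U^\dagger_{b_i}K_n$ is a state. The connected parts transform by the same rule.*

*Proof.* (i) By Cauchy's determinant formula, the axioms say that $T_n=K_n/\det C(a_i,b_j)$ is holomorphic, is symmetric in the $a_i$ and in the $b_i$, and satisfies $T_n|_{a_n=b_n}=T_{n-1}$. The right side of (9) has these properties, which proves the converse statement.

Given a state, differentiate $T_{n+m}$ once in each of its last $m$ variables $a$, and set the last $m$ pairs equal to $(c_j,c_j)$. Call the result $M_m(a,b;c)$. Its value $M_m(c)$ at $a=b$ depends only on $c$. If a pair $(a_0,b_0)$ is added and $b_0=a_i$, the effect on $T$ is to replace $a_i$ by $a_0$. Hence

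$$d_{a_i}M_m(a,b;c)=M_{m+1}(a,b;c,a_i).$$

These equations and the values $M_m(c)$ determine all Taylor coefficients in $a-b$. They are solved by $\sum_k\frac1{k!}\int_{\mathsf D}\cdots\int_{\mathsf D}M_{m+k}(c,\cdot)$. The case $m=0$ is (9), with $\eta_m$ the cumulants of the $M_m(c)$. Differentiating (9) gives uniqueness.

(ii) Cauchy's formula can be written

$$\det C(a_i,b_j)=\prod_iC(a_i,b_i)\prod_{i<j}\exp\int_{b_i}^{a_i}\!\int_{b_j}^{a_j}\frac{dz\,d\tilde z}{(z-\tilde z)^2}.$$

Insert this into (9) and expand. Then $K_n^c$ is $\prod_iC(a_i,b_i)$ times the sum over connected bipartite graphs, weighted by integrals of the $\omega_m$, with univalent black vertices allowed. For $n\ge2$ each white vertex has an edge, which cancels its pole. At $a=b$ only the graph with one black vertex and $n$ univalent white vertices survives. The case $n=1$ is immediate from (9).

(iii) The kernel $[A,C]$ is holomorphic when $A$ is a holomorphic function or $\partial_z$. Hence it is holomorphic for every holomorphic differential operator $A$, and so is $\mathsf U^{-1}C\mathsf U-C$. This gives the required behaviour on $a_n=b_n$. Antisymmetry is clear, and gives the behaviour on the other divisors. The operators act pair by pair, so they commute with taking connected parts. ∎

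A spectral curve defines a state on every disc avoiding $\mathcal P$. For a kernel $R$, written in the coordinate $x$, put

$$\mathsf w_R(u)=e^{u(S(\hbar u\partial_x)-1)y}\,R\big(x+\tfrac{\hbar u}2,\,x-\tfrac{\hbar u}2\big)\,dx .$$

The graph expansion in the proof of (ii) shows that *$\mathbb W_n$ is obtained by applying $R\mapsto\mathsf w_R$ to each pair of variables of $K^c_n$.*

## 5. The formula computes the action on states

Fix a point $q$ at which $y$ is meromorphic. Consider kernels as Laurent expansions along the diagonal, with coefficients meromorphic at $q$. If $R$ has no diagonal pole, put $\mathrm{Tr}\,R=\operatorname{Res}_qR(z,z)$. Then $\mathrm{Tr}\,AR=\mathrm{Tr}\,RA$, as one checks for $A$ a function and for $A=\partial_x$.

**Lemma 3.** *Let $f,f_1,f_2\in\mathcal A$ have coefficients meromorphic at $q$. Let $R$ have no diagonal pole, and put $K=C+R$. Then*

*(i) $\mathrm{Tr}\,(\mathrm{Op}f)R=\operatorname{Res}_q\langle f,\mathsf w_R\rangle$;*

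*(ii) $\mathrm{Tr}\,(\mathrm{Op}f_2)[\mathrm{Op}f_1,K]=\operatorname{Res}_q\big(\langle[f_2,f_1]_\star,\mathsf w_K\rangle-\beta(f_1,f_2)\big)$.*

*Proof.* Each order in $\hbar$ involves finitely many coefficients of the symbols. So it suffices to treat $f=\varphi e^{u\mathsf y}$ and $f_j=\varphi_je^{u_j\mathsf y}$, with formal parameters. Put $\tilde R=e^{(\Phi(a)-\Phi(b))/\hbar}R$, and define $\tilde K$ likewise. Then

$$\tilde R\big(x+\tfrac{\hbar u}2,x-\tfrac{\hbar u}2\big)\,dx=e^{uy}\,\mathsf w_R(u).$$

A formal shift of $x$ changes a 1-form by an exact form, so it preserves residues.

(i) By (7), the diagonal value of $(\mathrm{Op}f)R$ is $\varphi(x+\frac{\hbar u}2)\tilde R(x+\hbar u,x)\,dx$. Shifting by $-\hbar u/2$ gives $\varphi e^{uy}\mathsf w_R(u)=\langle f,\mathsf w_R\rangle$.

(ii) Put $u=u_1+u_2$. The diagonal value is

$$\varphi_2\big(x+\tfrac{\hbar u_2}2\big)\Big[\varphi_1\big(x+\hbar u_2+\tfrac{\hbar u_1}2\big)\tilde K(x+\hbar u,x)-\varphi_1\big(x-\tfrac{\hbar u_1}2\big)\tilde K(x+\hbar u_2,x-\hbar u_1)\Big]dx .$$

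Both terms have denominator $\hbar u$. Shift $x$ in each term so that the arguments of $\tilde K$ become $x\pm\hbar u/2$. The result is $[f_2,f_1]_\star|_\Sigma\;\mathsf w_K(u)$. The nonnegative powers of $u$ in $\mathsf w_K$ contribute $\langle[f_2,f_1]_\star,\mathsf w_K\rangle$. The only remaining term of $\mathsf w_K$ is $dx/\hbar u$.

Write $\beta=\beta_1d\mathsf x+\beta_2d\mathsf y$ before restriction to $\Sigma$. Then

$$\partial_{\mathsf y}\beta_1-\partial_{\mathsf x}\beta_2=\mu\,\Lambda S(\hbar\Lambda)(f_1\otimes f_2)=[f_1,f_2]_\star/\hbar .$$

Since $\partial_{\mathsf y}\beta_j=u\beta_j$, this says $u\beta-d\beta_2=[f_1,f_2]_\star\,d\mathsf x/\hbar$. So the remaining term contributes $-\operatorname{Res}_q\beta$. ∎

Let $Z$ be a finite set containing the poles of all coefficients of $\hat X,\hat Y$, and the zeros and poles of those of $dx,dy,dX,dY$ that are nonzero. Choose the $A$-cycles to avoid $Z$.

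**Proposition 4.** *Let $K$ be the state of $(dx,dy,\mathcal P)$ on a small disc avoiding $Z$. The correlators $\omega_n^{\mathsf U}$ of $K^{\mathsf U}$ equal the right side of (5).*

*Proof.* Take $q$ in the disc and $\phi(X)=1/(X-X(q))$. Integration by parts in (3) and (4) gives

$$\operatorname{Res}_q\langle\phi_\star(\hat X),\mathsf w\rangle=\operatorname{Res}_q\phi(X)\,\hat O\mathsf w,\qquad\operatorname{Res}_q\beta(\hat Y,\phi_\star(\hat X))=\operatorname{Res}_q\phi'(X)(Y\,dX+\hbar\Delta).$$

The first identity also holds with $\phi'$ in place of $\phi$.

If $R$ has no diagonal pole, then (8) and Lemma 3(i) give $\mathrm{Tr}\,\phi(X)\mathsf U^{-1}R\,\mathsf U=\operatorname{Res}_q\phi(X)\hat O\mathsf w_R$. Since $q$ is arbitrary,

$$(\mathsf U^{-1}R\,\mathsf U)|_{a=b}=\hat O\,\mathsf w_R. \tag{10}$$

For $n\ge2$, apply (10) to each pair of variables of $K_n^c$ and use Lemma 2(ii).

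For $n=1$, the diagonal value of $[Y+\hbar\partial_X,K_1^{\mathsf U}]$ is $d(Y+\hbar\omega_1^{\mathsf U}/dX)$. By (6), (8) and Lemma 3(ii),

$$\begin{aligned}\operatorname{Res}_q\phi'(X)(Y\,dX+\hbar\omega_1^{\mathsf U})&=-\mathrm{Tr}\,\big(\mathrm{Op}\,\phi_\star(\hat X)\big)[\mathrm{Op}\,\hat Y,K_1]\\&=\operatorname{Res}_q\phi'(X)\big(\hbar\hat O\mathbb W_1+Y\,dX+\hbar\Delta\big).\end{aligned}$$

Hence $c=(\omega_1^{\mathsf U}-\hat O\mathbb W_1-\Delta)/dX$ has zero derivative.

It remains to show that $c=0$. By (10), $c$ is unchanged if we replace $K_1$ by the kernel $C$ of the coordinate $x$. Write $\mathsf U=e^G$. A given $\hbar$-coefficient of $c$ at a point then depends only on finite jets of $y,X,Y$ and of finitely many $G_m$.

These data are unconstrained. Any $y,X,Y$ and $G\in\mathfrak g$ with $dX\ne0$ define a local canonical transformation by (6), and the argument above applies to it. Choose data polynomial in $x$ that have the given jets at one point, and the jets of $y=Y=G=0$, $X=x$ at another. The coefficient of $c$ is constant on the connected set $\{dX\ne0\}\subset\mathbb C$, and it vanishes at the second point. So $c=0$. ∎

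**Lemma 5.** *The operator $\mathsf F$ is single-valued and meromorphic near every point $q$.*

*Proof.* The first step in the proof of Lemma 1 uses only differentiation and rational operations. So $\mathsf F=e^Ge^h$, where $G$ and $dh$ are meromorphic.

Along the path $e^{\xi G}$, the derivative of $\operatorname{Res}_q\omega_1$ is $-\mathrm{Tr}[G,e^{-\xi G}K_1e^{\xi G}]$. This vanishes by Lemma 3(ii), applied to the pair $(x,y)=(z,0)$ with $f_2=1$ and $\mathrm{Op}f_1=\hbar G$. The factor $e^h$ changes $\omega_1$ by $-dh$. By Proposition 4, $\omega_1^{\mathsf F}-\omega_1$ is exact. Hence $\operatorname{Res}_qdh=0$. ∎

## 6. Proof of Theorem A

For $q\in\Sigma$ choose a small disc $D\ni q$ with $D\cap Z\subset\{q\}$, and a small disc $D'\subset D\setminus\{q\}$. Let $K,K'$ be the states of the two spectral curves on $D'$. We claim that

$$K^{\mathsf V_q}\ \text{ and }\ (K')^{\mathsf V_q'}\ \text{ extend to states on }D. \tag{11}$$

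For $q\notin\mathcal P$, the claim about $K$ is clear. For $q\in\mathcal P$, Proposition 4 and (2) show that $K^{\mathsf F}$ has correlators $(-1)^n\omega_n^\vee$. These have no pole at $q$, so Lemma 2(i) applies. The same argument works for $K'$.

Let $\tilde\omega_n$ be the right side of (5). Since $P_0=1$, the operator $\hat O_1$ equals $[u_1^0]$ modulo exact forms. Only terms with one edge at the white vertex 1 contribute to $[u_1^0]\mathbb W_n$. As forms in $z_1$, these terms are combinations of the $\omega_{g,m}(z_1,\dots)$ and their derivatives in the other variables. Therefore

$$\oint_{z_1\in A}\tilde\omega_n=\delta_{n,1}\oint_A\Delta. \tag{12}$$

**Sufficiency.** Suppose $\tilde\omega_n\equiv\omega_n'\pmod{\hbar^k}$ for all $n$. This holds for $k=1$, where both sides are $\delta_{n,2}B$. Let $\delta_n$ be the coefficient of $\hbar^k$ in the difference.

By Proposition 4 and Lemma 2(i), the connected parts of $K^{\mathsf U}$ and $K'$ agree modulo $\hbar^k$. Applying $\mathsf V'_q=1+O(\hbar)$ to both does not change the $\hbar^k$-coefficient of their difference. By Lemma 2(ii), $\delta_n$ is therefore also the $\hbar^k$-coefficient of the difference between the correlators of

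$$K^{\mathsf U\mathsf V_q'}=(K^{\mathsf V_q})^{\mathsf N_q}\qquad\text{and}\qquad(K')^{\mathsf V'_q}.$$

Both states extend to $D$, by (11), (b) and Lemma 2(iii). So $\delta_n$ is holomorphic near $(q,\dots,q)$ for every $q$.

The only possible polar divisors of $\delta_n$ are $z_i=\mathrm{const}$ and $z_i=z_j$. Each is irreducible and contains a point $(q,\dots,q)$. Hence $\delta_n$ is holomorphic on $\Sigma^n$. Its $A$-periods vanish by (12) and (a), so $\delta_n=0$. Induction on $k$ proves (5).

**Necessity.** Assume (5). Then (a) follows from (12), and $K^{\mathsf U}=K'$ by Proposition 4 and Lemma 2(i). Let $L,L'$ be the one-pair kernels of the two states in (11). They satisfy $\mathsf N_qL'=L\,\mathsf N_q$. For fixed $b\in D'$, the right side is holomorphic in $a\in D\setminus\{b\}$.

Write $\mathsf N_q=\sum\hbar^mN_m$, and suppose that $N_j$ extends to $q$ for $j<m$. Put $L'_0=L'|_{\hbar=0}$. Then $N_mL'_0(\cdot,b)$ extends holomorphically to $q$ for all $b\in D'$.

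The functions $b\mapsto\partial_a^kL_0'(q,b)$ are linearly independent, because they have poles of order $k+1$ at $b=q$. So for $d=\operatorname{ord}N_m$ we can choose $b_0,\dots,b_d\in D'$ such that the functions $L'_0(\cdot,b_j)$ have nonzero Wronskian at $q$. By Cramer's rule, $N_m$ extends holomorphically to $q$. This proves (b).

**Part (2).** Call $f\in\mathcal A$ *regular* if all $\partial_{\mathsf x}^i\partial_{\mathsf y}^jf|_\Sigma$ are holomorphic on $D$. We first show that $\mathsf V_q^{-1}(\mathrm{Op}f)\mathsf V_q$ is holomorphic for regular $f$. If $dx(q)\ne0$, this follows from (7).

If $dx(q)=0$, then $y$ is a coordinate and $x=\xi(y)$ for a holomorphic function $\xi$. Put $\pi=\xi(\mathsf y)-\mathsf x$. Taylor expansion in $\mathsf x$ shows that the regular symbols are exactly the series $\sum\hbar^lf_{kl}(\mathsf y)\pi^k$ with holomorphic $f_{kl}$.

These series are closed under $\star$. The coefficient of $\hbar^j$ in $f_{kl}\star\pi^{\star k}$ is divisible by $\pi^{k-2j}$ when $k\ge 2j$. So, working order by order in $\hbar$, we can rewrite $f$ as a formally convergent sum $\sum\hbar^l\tilde f_{kl}(\mathsf y)\star\pi^{\star k}$ with holomorphic $\tilde f_{kl}$. By (6) and (8) for the swap,

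$$\mathsf F^{-1}(\mathrm{Op}f)\,\mathsf F=\sum\hbar^l\tilde f_{kl}(y)(\hbar\partial_y)^k,$$

which is holomorphic.

Thus $A=\mathsf V_q^{-1}(\mathrm{Op}\hat X)\mathsf V_q$ and $A'=\mathsf V_q^{-1}(\mathrm{Op}\hat Y)\mathsf V_q$ are holomorphic. If $dX(q)\ne0$, then $\mathsf N_q$ dresses the pair $(A,A')$. If $dX(q)=0$, then $dY(q)\ne0$, because $(x,y)$ is an immersion and the Jacobian is 1. In that case $\mathsf N_q$ dresses $(A',-A)$. In both cases, existence and uniqueness in Lemma 1 show that $\mathsf N_q$ is holomorphic at $q$. ∎

## 7. Proofs of Theorems B and C

**Lemma 6.** *Let $(x,y)$ be immersed and let $\tilde y=y+Q(x)$ with $Q$ a polynomial. Then $(x,y)$ and $(x,\tilde y)$ have the same correlators.*

*Proof.* At a zero of $dx$ we have $s\le1<r$, so the shear preserves the type. Hence $\mathcal P'=\mathcal P$. For the shear we have $\mathsf U=1$ and $\Delta=0$. By Theorem A, it remains to check (b) at points $q\in\mathcal P$ with $s<0$. There $\mathsf N=\mathsf F^{-1}\mathsf F'$ satisfies

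$$\mathsf N\tilde y\,\mathsf N^{-1}=\tilde y+E,\qquad\mathsf N(x-\hbar\partial_{\tilde y})\mathsf N^{-1}=x-\hbar\partial_y,$$

where $E=Q(x-\hbar\partial_y)-Q(x)$.

Let $\mathcal L^k=z^k\,\mathcal O_q[z\partial_z][[\hbar]]$, so that $\mathcal L^k\mathcal L^l\subset\mathcal L^{k+l}$. We have

$$\partial_y\in\mathcal L^{-s},\qquad\partial_y-\partial_{\tilde y}\in\mathcal L^{1-s},\qquad E\in\hbar\mathcal L^{-s}.$$

Since $z\partial_z\tilde y$ is $z^s$ times a unit, $[\,\cdot\,,\tilde y]$ maps $\mathcal L^k$ onto $\mathcal L^{k+s}$. So the equation $[\mathsf M,\tilde y]=E\mathsf M$ can be solved order by order, with $\mathsf M\in1+\hbar\mathcal L^{-2s}$.

The operator $\mathsf M^{-1}\mathsf N$ commutes with $\tilde y$, so it is a function $e^h$. The second relation for $\mathsf N$ gives

$$\hbar\,\frac{dh}{d\tilde y}=\mathsf M^{-1}(x-\hbar\partial_y)\mathsf M-(x-\hbar\partial_{\tilde y})\in\mathcal L^{1-s},$$

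where we used $-2s\ge1-s$. Hence $dh$ is holomorphic, and so is $\mathsf N$. ∎

**Proof of Theorem B.** We follow the word letter by letter. All intermediate curves are immersed. We show that if $\mathsf U$ dresses the current pair $(\hat X,\hat Y)$, then $K^{\mathsf U}$ is the state of the current curve $(X,Y)$. Proposition 4 then gives (5).

A shear does not change the dressing operator. By Lemma 6 it does not change the state of the curve either.

A swap with $dY\ne0$ replaces $\mathsf U$ by $\mathsf U\mathsf F'$. Each special point of an immersed curve is a zero of exactly one of $dX,dY$. So our choice of $\mathcal P$ for $(Y,-X)$ is the complementary one, and (2) with Proposition 4 completes this step.

Finally, suppose a swap is to be applied when $Y=c$ is constant. Then $X$ has no critical point with finite value, so it is a global coordinate on $\Sigma=\mathbb P^1$. The state is $\det C$ in this coordinate. The last curve in the word has $dX\neq0$, so this swap is followed by shears and another swap. Together they act as $(X,Y)\mapsto(Q(Y)-X,-Y)$. The dressing operator of this step is

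$$\exp\Big(-\frac1\hbar\int_0^{\hbar\partial_X}\big(Q(c+p)-Q(c)\big)\,dp\Big).$$

It has constant coefficients, so it fixes $\det C$, which is also the state of the new curve. ∎

**Proof of Theorem C.** We construct $\mathsf U_1\in\exp\mathfrak g$, with rational coefficients and poles only in $\mathcal P$, such that $\mathsf U_1^{-1}\mathsf V_q$ is holomorphic at every $q$. Start with $\mathsf U_1=1$.

Suppose that $\log(\mathsf U_1^{-1}\mathsf V_q)\in\mathfrak g$ is holomorphic at $q$ modulo $\hbar^m$, for all $q$. By Lemma 5, its $\hbar^m$-coefficient has a principal part at each $q\in\mathcal P$. This principal part is an operator of order at most $m+1$.

The sheaf of such operators on $\mathbb P^1$ has graded pieces $\mathcal O(2k)$ with $k\ge0$, so its $H^1$ vanishes. Thus some global $G_m$ has exactly these principal parts. One finds it by partial fractions, starting with the highest derivative. Averaging with $(-1)^{m+1}G_m^\dagger$ keeps the principal parts and gives $\hbar^mG_m\in\mathfrak g$. Replacing $\mathsf U_1$ by $\mathsf U_1e^{\hbar^mG_m}$ advances the induction.

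Construct $\mathsf U_2$ in the same way for the second curve. Put $\mathsf U=\mathsf U_1\mathsf U_2^{-1}$, and define $\hat X,\hat Y$ by (6). This is a canonical transformation, and

$$\mathsf N_q=(\mathsf U_1^{-1}\mathsf V_q)^{-1}(\mathsf U_2^{-1}\mathsf V'_q)$$

is holomorphic at $q$. There are no $A$-cycles, so Theorem A gives (5). For $(x,y)=(z,0)$ the state is $\det C$, whose connected part is the sum over $n$-cycles. ∎

## 8. Proof of Theorem D

Put $w_k=[\hbar^{2g-1}u^k]\mathbb W_1$. The form

$$\Theta=\sum_{k\ge2}(\partial_y^{k-1}x)\,w_k$$

is globally meromorphic. Step 1 below extends Hock's residue identity [11] to the present setting. Steps 2 and 3 evaluate the residues.

**Step 1: reduction to non-special points.** At a special point $q$ put $\Phi^\vee=xy-\Phi$. By (2) and integration by parts,

$$\operatorname{Res}_q(\Phi\,\omega_{g,1}-\Phi^\vee\omega^\vee_{g,1})=\rho+\operatorname{Res}_q\Theta,\qquad\rho=\operatorname{Res}_q(xy\,w_0+x\,w_1).$$

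We claim that $\rho=0$. We have $w_0=\omega_{g,1}$ and

$$w_1=\frac1{2\,dx}\Big(\omega_{g-1,2}(z,z)+\sum_{h=1}^{g-1}\omega_{h,1}\,\omega_{g-h,1}\Big).$$

Both $xy$ and $x/dx$ are holomorphic at $q$, so $\rho=0$ if $q\notin\mathcal P$.

If $q\in\mathcal P$, apply Lemma 3(ii) to $f_1=\mathsf x^2$ and $f_2=\mathsf y^2$. Here $[f_2,f_1]_\star=4\hbar\,\mathsf x\mathsf y$, and $\beta$ does not depend on $\hbar$. So $4\rho$ is the $\hbar^{2g}$-coefficient of the trace. By Lemma 5, the trace is unchanged under conjugation by $\mathsf F$. Computing it for the curve $(y,-x)$ shows that $\rho$ is minus the corresponding quantity of that curve. This quantity vanishes because $q\notin\mathcal P^\vee$.

The form $\Theta$ is holomorphic at points of type $(1,1)$. The residue theorem now gives

$$(2g-2)(F_g-F_g^\vee)=\sum_{b:\ r+s\le0}\operatorname{Res}_b\Theta. \tag{13}$$

**Step 2: only leading terms matter.** Consider a term of $\Theta$, and let $\chi$ be the sum of $2h-2+m$ over its stable factors $\omega_{h,m}$. The remaining power of $\hbar$ in (1) is $2g-1-\chi$. This power is at least 1, since otherwise the power of $u$ would be at most 0. The term is homogeneous of degree $\chi+2-2g\le0$ in each of $dx$ and $dy$.

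Near $b$, pull back by $z\mapsto\epsilon z$, and divide $dx$ and $dy$ by $\epsilon^r$ and $\epsilon^s$. The residue of the term equals $\epsilon^{(r+s)(\chi+2-2g)}$ times the residue for the rescaled data. The exponent is nonnegative.

Compute the rescaled residue on $|z|=1$ and let $\epsilon\to0$. The forms $dx,dy,B$ tend to their leading terms. The stable correlators are holomorphic at $b$, so they tend to 0.

Hence $\operatorname{Res}_b\Theta=0$ if $r+s<0$. If $r+s=0$, we may assume that $dx,dy$ are monomials, that $B=dz_1dz_2/(z_1-z_2)^2$, and that all stable correlators vanish.

If $r=s=0$, then $dx/dy$ is now constant and $\mathbb W_1$ is odd in $u$. So $\Theta=0$.

**Step 3: hyperbolic points.** Now $x$ is a multiple of $z^r$, $y=t/x$, and $K_1$ is the kernel $C$ of the coordinate $z$. Put $V=-uy$ and $\varepsilon=\hbar/t$, and define $\lambda$ by $\varepsilon V=2\tanh(\lambda/2)$. Then $(x+\frac{\hbar u}2)/(x-\frac{\hbar u}2)=e^{-\lambda}$. Substituting into $\mathbb W_1=\mathsf w_C$ gives

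$$\mathbb W_1=-\frac{dx}x\,\Psi,\qquad\Psi=e^{V-\lambda/\varepsilon}\,\frac{\cosh(\lambda/2)}{\lambda\,S(\lambda/r)}.$$

Let $\psi_k=[V^k\varepsilon^{2g-1}]\Psi$. Only finitely many $\psi_k$ are nonzero, and these have $k\ge2g-1$. Since $\partial_y^{k-1}x=(-1)^{k-1}(k-1)!\,t\,y^{-k}$, we obtain

$$\operatorname{Res}_b\Theta=r\,t^{2-2g}\sum_k(k-1)!\,\psi_k .$$

For an integer $j\ge2$, expand $\int_0^{1/\varepsilon}\Psi\, e^{-V}V^{j-1}dV$ as $\varepsilon\downarrow0$ by Laplace's method. Do this once in the variable $V$ and once in the variable $\lambda$, using $dV/V=d\lambda/\sinh\lambda$. Comparing the coefficients of $\varepsilon^{2g-1}$ gives

$$\sum_k(k+j-1)!\,\psi_k=(2g-2+j)!\;[\lambda^{2g}]\frac{\big(2\tanh(\lambda/2)/\lambda\big)^j}{S(\lambda)S(\lambda/r)}.$$

After division by $j!$, both sides are polynomials in $j$. So the identity also holds at $j=0$. Thus $\operatorname{Res}_b\Theta=(2g-2)\alpha_g(b)$, and (13) proves part (1).

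**Step 4: invariance.** The swap changes $r$ to $-r$ at a hyperbolic point. The number $\alpha_g$ is odd in $r$ and even in $t$, and $F_g$ is unchanged by $y\mapsto-y$. So part (1) says that $\widehat F_g$ is invariant under the swap.

A polynomial shear preserves the hyperbolic points with $r>0$, together with their values of $t$. By Lemma 6 it preserves $\omega_{g,1}$. It changes $\Phi$ by a polynomial $Q(x)$. Let $w_k^\vee$ be the analogue of $w_k$ for the dual curve. By (2) for that curve,

$$\operatorname{Res}_qQ(x)\,\omega_{g,1}=-\sum_{k\ge0}\operatorname{Res}_qQ^{(k)}(x)\,w_k^\vee\qquad(q\in\mathcal P).$$

We check that every $w_k^\vee$ is holomorphic at $q$. This is clear if $k=0$ or $s=1$. Suppose $s<0$, and write $\mathbb W_1^\vee=\frac{dy}{\hbar u}\exp(\cdots)$. Since $r+s>0$, the coefficient of $u^j$ in the exponent vanishes to order at least $-js$. So for $k\ge1$, the form $w_k^\vee$ has order at least $-ks-1\ge0$.

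Hence $F_g$ and $\widehat F_g$ are invariant under shears. In the degenerate step of the proof of Theorem B, $\widehat F_g=0$ on both sides. This proves part (2). ∎

## 9. Three checks

These computations are not used in the proofs.

**The Gaussian curve.** For $x=z+1/z$ and $y=1/z$ we have $F_g^\vee=0$. There is one hyperbolic point, with $r=-1$ and $t=1$. Theorem D gives the Harer–Zagier value $F_g=B_{2g}/(2g(2g-2))$.

**A ramified hyperbolic point.** For $x=z^2/2$ and $y=(z-1)^{-2}$ we again have $F_g^\vee=0$. The hyperbolic point has $r=-2$ and $t=1/2$, so Theorem D gives $F_2=-53/3840$. The genus-two Witten–Kontsevich free energy is

$$\frac{I_4}{1152(1-I_1)^3}+\frac{29I_2I_3}{5760(1-I_1)^4}+\frac{7I_2^3}{1440(1-I_1)^5}.$$

For this curve $(1-I_1,I_2,I_3,I_4)=(2,-12,-90,-840)$, which gives the same value.

**A transformation that is not birational.** On $(x,y)=(z,0)$ take

$$\hat X=\mathsf x^2+a(\mathsf y),\qquad\hat Y=\mathsf x^3+\tfrac32a(\mathsf y)\,\mathsf x.$$

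The relation $[\hat Y,\hat X]_\star=\hbar$ is Douglas's string equation [18]. It integrates to the Painlevé I equation $3a^2+\hbar^2a''=4(c-\mathsf y)$. Take $c\ne0$ independent of $\hbar$, and let $a_0$ be the constant term of $a$. Here $\hat O\mathbb W_1=0$, and (4) gives

$$[\hbar^1]\Delta=\Big(\frac1{36a_0^2z^2}-\frac1{24a_0z^4}\Big)dz .$$

This agrees with $\omega_{1,1}$ computed directly by the recursion for $X=z^2+a_0$, $Y=z^3+\frac32a_0z$.

## References

References [2]–[8] are by A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin.

1. A. Hock, *A simple formula for the x-y symplectic transformation in topological recursion*, arXiv:2211.08917.
2. *A universal formula for the x−y swap in topological recursion*, arXiv:2212.00320.
3. *Log topological recursion through the prism of x−y swap*, arXiv:2312.16950.
4. *Degenerate and irregular topological recursion*, arXiv:2408.02608.
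5. *Symplectic duality via log topological recursion*, arXiv:2405.10720.
6. *KP integrability through the x−y swap relation*, arXiv:2309.12176.
7. *Any topological recursion on a rational spectral curve is KP integrable*, arXiv:2406.07391.
8. *Topological recursion for spin enumeration of hypermaps*, arXiv:2610.20464.
9. A. Hock, J. Lindner, R. Wulkenhaar, *Universal x-y duality in equivariant topological recursion and quartic Kontsevich model*, arXiv:2611.08018.
10. M. A. Hahn, R. Kramer, *Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers*, arXiv:2603.06094.
11. A. Hock, *Symplectic (non-)invariance of the free energy in topological recursion*, Commun. Math. Phys. 406 (2025), 192.
12. B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, arXiv:math-ph/0702045; *About the x-y symmetry of the $F_g$ algebraic invariants*, arXiv:1311.4993.
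13. V. Bouchard, P. Sułkowski, *Topological recursion and mirror curves*, arXiv:1105.2052.
14. G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid, S. Shadrin, *Functional relations for higher-order free cumulants*, arXiv:2112.12184.
15. M. Aganagic, R. Dijkgraaf, A. Klemm, M. Mariño, C. Vafa, *Topological strings and integrable hierarchies*, arXiv:hep-th/0312085.
16. H. W. E. Jung, *Über ganze birationale Transformationen der Ebene*, J. Reine Angew. Math. 184 (1942); W. van der Kulk, *On polynomial rings in two variables*, Nieuw Arch. Wiskunde (3) 1 (1953).
17. K. Takasaki, T. Takebe, *$\hbar$-expansion of KP hierarchy: recursive construction of solutions*, arXiv:0912.4867.
18. M. R. Douglas, *Strings in less than one dimension and the generalized KdV hierarchies*, Phys. Lett. B 238 (1990).
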